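\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,times}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ca}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\bg}{\mathbf g}
\newcommand{\tf}{\mathfrak t}
\newcommand{\Rf}{\mathsf P}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\R}{\mathbb R}
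\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\addvspace{\baselineskip}\noindent\textbf{#1}\ }
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\ }

\title{The optimal convergence rate of the Calabi flow\\
on K\"ahler surfaces with bounded Sobolev constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Wang and Zheng proved that a Calabi flow on a compact K\"ahler surface
with bounded Sobolev constants subconverges to an extremal orbifold. We
prove a {\L}ojasiewicz inequality with the optimal exponent along every
such flow, for any real K\"ahler class and in the presence of arbitrary
bubble trees. The Calabi energy approaches its limit either exponentially
or exactly like $t^{-2}$. The whole flow converges in symplectic
coordinates, at rate $t^{-1/2}$ on the regular part and at rate $t^{-1/4}$
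in the Gromov--Hausdorff distance. If the limit is singular, the curvature
grows at least like $\sqrt t$.
\end{abstract}

\begingroup\small\tableofcontents\endgroup

\section{Introduction}

Extremal metrics are the critical points of the $L^2$ norm of the scalar
curvature within a K\"ahler class \cite{Calabi}, and the Calabi flow is
designed to converge to them. On compact K\"ahler surfaces the flow is now
known to exist for all time \cite{CLWZ}. When its Sobolev constants stay
bounded, Li--Wang--Zheng \cite{LWZ2} have shown that it subconverges to an
extremal orbifold. Their theorem is qualitative, and the limit may depend
on the subsequence. In this paper we determine the rate of convergence,
under the same hypothesis.

Fix a connected compact complex surface $(M,J)$ and a real K\"ahler class
$\Omega$. Consider a smooth solution $\omega(t)\in\Omega$ of
\begin{equation}\label{eq:flow}
 \partial_t\omega=\sqrt{-1}\partial\bar\partial S,\qquad t\ge0,
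\end{equation}
with metric $g(t)$, volume form $d\mu=\omega^2/2$, and complex scalar
curvature $S$ of average $\bar S$. The standing hypothesis is that
\begin{equation}\label{eq:sob}
 \|u\|_{L^4(g(t))}^2\le C_S\int_M(|\nabla u|^2+u^2)\,d\mu
\end{equation}
for all $u$ and $t$. With $\D f:=\bar\partial\nabla^{1,0}f$, put
\[
 \Ca(t):=\int_M(S-\bar S)^2d\mu,\qquad D(t):=\int_M|\D S|^2d\mu .
\]
Then $\Ca'=-2D$. We write $\Ca_\infty:=\lim_{t\to\infty}\Ca(t)$ and study
the \emph{excess}
\[
 \E(t):=\Ca(t)-\Ca_\infty .
\]
Let $\Psi_t$ be the isotopy generated by $-\frac12\nabla S$. Since
$\Psi_t^*\omega(t)=\omega(0)$, we call
$(\tilde g(t),\tilde J(t)):=\Psi_t^*(g(t),J)$ the flow in
\emph{symplectic coordinates} \cite{Donaldson}.

\head{The main theorem.}
The constants below may depend on the flow, but not on $t$.

\begin{theorem}[Optimal rate of convergence]\label{thm:main}
Let \eqref{eq:flow} satisfy \eqref{eq:sob}. The following statements hold
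for all large $t$.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item The excess satisfies the {\L}ojasiewicz inequality
\begin{equation}\label{eq:loj}
 \E(t+1)^{3/2}\le C\int_{t-1}^{t+1}D(s)\,ds .
\end{equation}
\item Exactly one of the following two estimates holds along the flow:
\[
 \E(t)\le C\exp(-ct),\qquad\text{or}\qquad
 c\,t^{-2}\le\E(t)\le C\,t^{-2}.
\]
\item Put $\eps(t):=\E(t-1)^{1/8}$, so that $\eps(t)\le Ct^{-1/4}$. There
are a compact extremal K\"ahler orbifold $(X,h,J_X)$ with isolated
singularities and a continuous surjection $\pi:M\to X$ with
\[
 \sup_{x,y\in M}\bigl|d_{\tilde g(t)}(x,y)-d_h(\pi x,\pi y)\bigr|
 \le C\eps(t).
\]
Over the regular locus, $\pi$ is a diffeomorphism and
$\pi^*\omega_h=\omega(0)$. If $\varrho:=\min\{1,d_h(\pi(\cdot),\Sing X)\}$,
then for every $k\ge0$
\[
 |\nabla^k(\tilde g(t)-\pi^*h)|+|\nabla^k(\tilde J(t)-\pi^*J_X)|
 \le C_k\,\eps(t)^2\varrho^{-2-k}\qquad\text{on }\{\varrho> C\eps(t)\}.
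\]
\item If $X$ is singular, then
$\sup_M|\Rm_{g(t)}|\ge c\,\eps(t)^{-2}\ge c'\sqrt t$.
\end{enumerate}
\end{theorem}

By (III), all the subsequential limits in \cite[Theorem~1.1]{LWZ2} are
holomorphically isometric to the extremal flow of $(X,h)$, and all bubbling
takes place within distance $Ct^{-1/4}$ of $\Sing X$. The next theorem
often decides which rate occurs. Let $T_0$ be the closure of the group of
isometries of $X$ generated by $J_X\nabla S_h$.

\begin{theorem}\label{thm:which}
Assume the hypotheses of Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $T_0$ is a maximal torus in the group of Hamiltonian isometries of
$X$, then $\E$ decays exponentially. In particular this happens whenever
$\Ca_\infty>0$, unless $X$ is toric and $T_0$ is a circle.
\item If $\Ca_\infty=0$ and $\Omega$ contains no constant scalar curvature
K\"ahler (cscK) metric, then $ct^{-2}\le\Ca(t)\le Ct^{-2}$.
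\end{enumerate}
\end{theorem}

Case (ii) occurs (Remark~\ref{rem:example}), so the exponents in (I) and
(II) are optimal. We do not claim that the exponents in (III) and (IV) are
optimal, and we give no upper bound for the curvature.

\head{Difficulties.}
The usual proof of a {\L}ojasiewicz inequality reduces the functional to an
analytic function of finitely many variables \cite{Simon}. Here $M$ and $X$
are in general not diffeomorphic. The bubble trees may have several levels,
their vertices need not be Ricci-flat, and we have no analytic family that
parametrizes them. We therefore use no reduction of this kind. The exponent
comes from a simpler fact: the Futaki invariant of a torus action is
topological, so a metric that is invariant up to an error $\lambda$
computes it up to an error $\lambda^2$.

\head{Outline of the proof of Theorem~\ref{thm:main}.}
Suppose for simplicity that $\Ca_\infty=0$, and write $m=\E^{1/2}$. If
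$D\ll m^3$ at late times, then $\xi=(S-\bar S)/m$ has unit norm and its
Hamiltonian field is Killing up to an error much smaller than $m^{1/2}$.
Choose a radius $\rho$ such that $\rho^2$ lies between this error and
$m^{1/2}$. After discarding the bubbles smaller than $\rho$, we construct
an exact torus action that preserves the K\"ahler structure up to
$O(\rho^2)$ in $L^2$. One of its Hamiltonians, $H$, is close to $\xi$, so
$\int(S-\bar S)H\,d\mu$ is close to $m$. But this integral equals a Futaki
invariant of $X$, which is zero, up to $O(\rho^4)=o(m)$. This contradiction
proves (I). When $\Ca_\infty>0$ we symmetrize twice, first along the
extremal field and then along what is left of $S$.

The inequality bounds the length of the flow in symplectic coordinates. The
rigidity of flat cones shows that a region cannot develop new bubbles until
the flow has moved by the square of its curvature scale. This gives (III)
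and (IV). For the lower bound in (II), we show that if the excess decays
slowly at one time, then it stays comparable to $m^2$ for a time of order
$1/m$.

\head{Relation to earlier work.}
We use the compactness theory of \cite{LWZ2} as an input; the required
statements are collected in Proposition~\ref{prop:input}. Li--Wang--Zheng
have also proved uniqueness of the limit, by algebraic methods and without
a rate, for polarized surfaces and for real classes in the controlled cone;
see \cite{LWZ4} and its introduction. For smooth limits, Chen--Sun
\cite{CS} proved a {\L}ojasiewicz inequality and polynomial convergence
near a cscK structure. Finer asymptotics in that setting are studied in
\cite{Lam}, and smooth convergence in symplectic coordinates on surfaces is
characterized in \cite[Section~7]{CLWZ}.

Inequality \eqref{eq:loj} has the form of Neeman's inequality
$|\nabla f|\ge cf^{3/4}$ for the norm square $f$ of a moment map; see
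\cite{Neeman,Wallach,Woodward} and \cite[Section~4]{CS}. {\L}ojasiewicz
inequalities near bubbling configurations are known for other equations,
for instance in \cite{Topping,MRS,Rupflin}, where they are proved by
different methods. Our construction of torus actions uses the centre of
mass of Grove--Karcher \cite{GK} and patching in the manner of
Cheeger--Gromov \cite{CG}. The invariants are those of Futaki--Mabuchi
\cite{FM}, computed with equivariant forms \cite[Chapter~7]{BGV}; see
\cite{Lejmi} for the almost K\"ahler version.

\head{Organization of the paper.}
Section~\ref{sec:prelim} contains the inputs and the basic weighted
estimates. Torus actions are constructed in Section~\ref{sec:torus}, and
their invariants are computed in Section~\ref{sec:futaki}. Parts (I),
(III)--(IV) and (II) are proved in Sections~\ref{sec:loj}, \ref{sec:conv}
and \ref{sec:rates}, respectively.

\section{Preliminaries}\label{sec:prelim}

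\subsection{Cores and necks}

For a small fixed $r_*\le1$, define the \emph{curvature scale}
\[
 r(x,t):=\sup\{s\le r_*:\ |\Rm_{g(t)}|\le s^{-2}\text{ on }B_{g(t)}(x,s)\}.
\]
It is $1$-Lipschitz in $x$ and continuous in $t$. For a finite group
$\Gamma\subset U(2)$ acting freely on $S^3$, let $C_\Gamma:=\C^2/\Gamma$.
For positive sequences, $a_j\ll b_j$ means $a_j/b_j\to0$. We pass to
subsequences freely and usually omit the index $j$.

\begin{proposition}[Li--Wang--Zheng]\label{prop:input}
Let \eqref{eq:flow} satisfy \eqref{eq:sob}, and let $t_j\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $t\ge1$ the diameter is bounded and balls of radius $s$ have
volume at most $Cs^4$. With $r=r(x,t)$, the injectivity radius at $x$ is at
least $cr$, and $|\nabla^k\Rm|\le C_kr^{-2-k}$ on
$B_{g(t)}(x,r/4)\times[t-cr^4,t]$.
\item A subsequence of $(M,g(t_j),J)$ converges to a compact extremal
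orbifold $(X,h)$ with the same volume and average scalar curvature, and
$\Ca(h)=\Ca_\infty$. If $s_j\to0$ and $x_j\in M$, then
$(M,s_j^{-2}g(t_j),J,x_j)$ subconverges to a complete one-ended scalar-flat
K\"ahler ALE orbifold, which is some $C_\Gamma$ if it is flat. In both cases
the convergence is smooth on the entire regular locus, in charts covering
the corresponding part of $M$.
\item Along a subsequence there is a finite rooted tree of such limits. The
root is $X$, at scale $1$. The other vertices are nonflat. Each singular
point of a vertex carries exactly one child, of much smaller scale. The
surface $M$ is covered by \emph{cores}, which are images of large compact
regular domains of the vertices, and by \emph{necks}. A neck joins a child
of scale $a_j$ to a singular point, with group $\Gamma\ne1$, of its parent
of scale $b_j$. It is diffeomorphic to $S^3/\Gamma$ times an interval. If
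$d$ is the distance to the centre of the child, then the neck converges to
$C_\Gamma$ at every scale $a_j\ll d\ll b_j$.
\item Let $\Sigma$ be an integral two-cycle in a core. For large $j$, its
$\omega(t_j)$-area equals its $\omega_h$-area if the core belongs to the
root, and is zero otherwise.
\end{enumerate}
\end{proposition}

Part (i) follows from Lemma~2.2, Theorem~4.12 and Corollary~4.15 of
\cite{LWZ2}. Parts (ii) and (iii) are Theorem~1.1, Theorem~4.7 and
Lemma~6.10 there, with the proof of that lemma; for the topology of the
necks see Steps~7--8 in the proof of Lemma~3.9. For (iv), the images of
$\Sigma$ lie in finitely many homology classes by Lemmas~2.12--2.13, and
their areas converge to the stated values.

On a fixed core, $r$ is comparable to the scale of the vertex, and on a
neck it is comparable to $d$. Arguing along sequences, we obtain for large
$t$ and all $s>0$:
\begin{equation}\label{eq:cover}
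 \{r\le s\}\text{ is covered by $C$ balls of radius $Cs$},\qquad
 \mu\{r\le s\}\le Cs^4 .
\end{equation}

\begin{definition}
A sequence $\rho_j\to0$ is \emph{admissible} if its ratio to the scale of
each vertex tends to $0$ or $\infty$. A \emph{$\rho$-domain} $N$ is the part
of $M$ containing the root that remains after the necks with
$a_j\ll\rho_j\ll b_j$ are cut along cross-sections of radius comparable to
$\rho_j$. Its \emph{collar} is the part of $N$ where $r\le C\rho$.
\end{definition}

If $X$ is smooth, then $N=M$. Suppose $\alpha_j\ll\beta_j\le C$. Each vertex
scale is comparable to at most one of the sequences
$\alpha_j^\theta\beta_j^{1-\theta}$, $0<\theta<1$. So there is always an
admissible $\rho$ with $\alpha\ll\rho\ll\beta$.

\subsection{Weighted norms and smoothing}

For a tensor $\tau$ put
\[
 |\tau|_k:=\sum_{i\le k}r^i|\nabla^i\tau|,\qquad
 \|\tau\|_k:=\bigl\||\tau|_k\bigr\|_{L^2},\qquad \|\tau\|:=\|\tau\|_0 .
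\]
In expressions such as $|Z/r|_k$, the factor $r$ may be replaced by a smooth
comparable function. Along a sequence, we write $\tau=O(1)$ or $\tau=o(1)$
if, for each $k$, $\sup|\tau|_k$ is bounded or tends to zero. We write
$\tau=O_2(\lambda)$ if $\limsup\|\tau\|_k/\lambda<\infty$ for each $k$.
Local Sobolev embedding gives
\begin{equation}\label{eq:pointwise}
 |\tau|_k\le C_kr^{-2}\|\tau\|_{k+3}.
\end{equation}
By \eqref{eq:cover}, a tensor that is $O(1)$ and supported in the collar of
a $\rho$-domain is $O_2(\rho^2)$. We use this to discard all cutoff errors.

We write $\bg:=(g,\omega)$ and $K_f:=J\nabla f$. Then
$\iota_{K_f}\omega=-df$, and $|\Lie_{K_f}\bg|$ is a constant multiple of
$|\D f|$. Finally, set
\[
 n_k(t):=\|\D S(t)\|_k,\qquad
 \Delta(t):=\E(t-1)-\E(t+1)=2\int_{t-1}^{t+1}D .
\]

\begin{lemma}[Smoothing]\label{lem:smooth}
For $t\ge2$ we have $\int_t^{t+1}n_k^2\le C_k\Delta(t)$. There is a
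\emph{good time} $\tau\in[t,t+1]$ at which $n_k(\tau)^2\le C_k'\Delta(t)$
for all $k$.
\end{lemma}

\begin{proof}
Let $\Theta:=\D S$. From $\partial_tS=-\D^*\Theta+|\partial S|^2$ and
$\partial_tg_{i\bar j}=S_{i\bar j}$ we obtain
\[
 \partial_t\Theta=-\D\D^*\Theta+\bar\partial(\Theta*\nabla S).
\]
The tensor $S_{,\bar i\bar j\bar k\bar l}$ is totally symmetric. Commuting
derivatives therefore shows that $\D\D^*\Theta$ is the bi-Laplacian of
$\Theta$ plus terms that are linear in $\Theta$, of lower order, and have
curvature coefficients. Thus $\Theta$ solves a homogeneous linear parabolic
system, with bounded coefficients on the rescaled cylinders of
Proposition~\ref{prop:input}(i). Interior estimates and Fubini's theorem
give, for a small $c>0$,
\[
 n_k(t')^2\le C_k\int_M\int_{t'-cr(y,t')^4}^{t'}
 r(y,t')^{-4}|\Theta|^2(y,s)\,d\mu_s(y)\,ds .
\]
Fix $(y,s)$, and let $t_1$ be the last $t'\in[t,t+1]$ with
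$0\le t'-s\le cr(y,t')^4$. The backward estimate gives
$r(y,t')\ge c'r(y,t_1)$ on $[s,t_1]$, so
$\int_s^{t_1}r(y,t')^{-4}dt'\le C$. Integration in $t'$ proves the first
claim. For the second, apply the mean value inequality to
$\sum_k2^{-k}C_k^{-1}n_k^2$.
\end{proof}

\subsection{Almost Killing fields}

Every vector field satisfies
\begin{equation}\label{eq:killing}
 \nabla^2Z=\Rm*Z+\nabla\Lie_Zg*1,
\end{equation}
where $*$ denotes universal contractions. Consider a chain of closed dyadic
annuli $A_i$, each close after rescaling to an annulus in $C_\Gamma$ with
$\Gamma\ne1$. Put
\[
 a_i:=\sup_{A_i}|\nabla Z|,\qquad \delta_i:=\sup_{A_i}r^2|\Rm|,\qquad
 e_i:=\sup_{A_i}|\Lie_Zg|_1 .
\]
Through each point of $A_i$ there is a loop of length at most $Cr$ whose
holonomy is close to some $\gamma\in\Gamma\setminus\{1\}$. Since $\gamma-1$
is invertible, we have $|Z|\le Cra_i$ on $A_i$. Then \eqref{eq:killing}
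gives
\begin{equation}\label{eq:transport}
 r|\nabla^2Z|\le C(\delta_ia_i+e_i)\quad\text{on }A_i .
\end{equation}
When the $\delta_i$ are small, it follows that
$a_{i\pm1}\le(1+C\delta_{i\pm1})(a_i+Ce_{i\pm1})$. Hence
\begin{equation}\label{eq:chain}
 \sup_ia_i\le C\exp\Bigl(C\sum_i\delta_i\Bigr)
 \Bigl(\inf_ia_i+\sum_ie_i\Bigr).
\end{equation}

In the rest of this section, $g=g(t_j)$ is a sequence with a tree as in
Proposition~\ref{prop:input}. We fix a ball $B$ in the regular locus of $X$
and identify it with its image in $M$.

\begin{lemma}[Korn inequality]\label{lem:korn}
For large $j$, every vector field on $M$ satisfies
\[
 \|Z/r\|_1\le C\bigl(\|\Lie_Zg\|+\|Z\|_{H^{-1}(B)}\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cover}, $\int_Er^{-2}d\mu\le C\mu(E)^{1/2}$ for every set $E$.
Apply \eqref{eq:sob} to Maz'ya's truncations
$f_i:=\min\{(|f|-2^i)_+,2^i\}$. This yields the Hardy inequality
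\[
 \|f/r\|^2\le C\sum_{i\in\mathbb Z}4^i\mu\{|f|>2^{i+1}\}^{1/2}
 \le C\sum_i\|f_i\|_{L^4}^2\le C(\|\nabla f\|^2+\|f\|^2).
\]
Bochner's formula gives
$\|\nabla Z\|^2\le\frac12\|\Lie_Zg\|^2+\int\Ric(Z,Z)\,d\mu$. Outside
sufficiently large fixed cores, $r^2|\Ric|+r^2$ is as small as we please.
Combining the two inequalities and absorbing that part, we find
\[
 \|Z/r\|_1^2\le C\|\Lie_Zg\|^2+C\int_{\text{cores}}|Z/r|^2d\mu .
\]

If the lemma fails, normalize $\|Z/r\|_1=1$. By Rellich's theorem, after
rescaling we obtain a nonzero Killing field on the regular locus of some
vertex, with $Z/r$ and $\nabla Z$ in $L^2$. On the root this field vanishes
on $B$, hence identically. On an ALE vertex, interior estimates give
$a_i\to0$ along the end, while $\sum\delta_i<\infty$ and $e_i=0$. By
\eqref{eq:chain} the field vanishes on the end, hence identically. Both
cases are contradictory.
\end{proof}

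\begin{lemma}[Curvature on necks]\label{lem:neck}
Suppose $D(t_j)$ is bounded. On a neck between the scales $a\ll b$,
\[
 d^2|\Rm|\le C\mathsf w(d),\qquad \mathsf w(d):=(a/d)^{1/2}+(d/b)^{1/2}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:korn} for $K_S$ gives $\|dS/r\|\le C$. On a ball of radius
$cr$, rescaled to unit size, $dS$ thus has $L^2$ norm at most $Cr^2$. All
its derivatives are bounded, so interpolation gives $r^3|dS|_k\le C_kr$.

Suppose that $Q:=\max d^2|\Rm|/\mathsf w(d)$ tends to infinity and is
attained where $d=s$. Since $d^2|\Rm|$ is bounded, $a\ll s\ll b$. Rescale
by $s^{-1}$, so that the neck converges to $C_\Gamma$, and divide the
curvature tensor by $Q\mathsf w(s)\ge Qs^{1/2}$. The normalized curvature
has norm $1$ at a point with $|z|=1$, and is bounded by
\begin{equation}\label{eq:growth}
 (1+o(1))\,|z|^{-2}\max\{|z|,|z|^{-1}\}^{1/2}.
\end{equation}
The normalized $dS$ tends to zero smoothly. The Ricci form is closed and its
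codifferential is a multiple of $d^cS$. The curvature is $d^\nabla$-closed
and its divergence is a derivative of $\Ric$. By elliptic estimates for
these two systems, the normalized curvature converges smoothly to a nonzero
limit.

A closed and coclosed two-form on $\R^4\setminus\{0\}$ obeying
\eqref{eq:growth} vanishes. Indeed, its components are harmonic, so it
equals $\kappa|z|^{-2}$ for a constant form $\kappa$, and the first-order
equations force $\kappa=0$. Apply this first to the limiting Ricci form and
then to the components of the limiting curvature. We get a contradiction.
\end{proof}

\section{Torus actions from almost Killing fields}\label{sec:torus}

We continue with a sequence $t_j\to\infty$ and its tree. The Hamiltonian
isometries of $X$ form a compact Lie group: the identity component of the
group of holomorphic isometries acting trivially on the Albanese torus. Let
$T$ be a torus in this group, with Lie algebra $\tf$. For an action $\phi$
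of $T$ on a domain in $M$, we denote the generators by $V_\zeta$ and the
average of a tensor by $\bar\tau$ or $\Av_T\tau$.

\begin{definition}
A \emph{good action of $T$ at radius $\rho$} is a sequence of smooth actions
on $\rho$-domains that converge on the root cores to the action on $X$ and
satisfy
\[
 V_\zeta/r=O(1),\qquad \bg-\bar\bg=o(1),\qquad \bg-\bar\bg=O_2(\rho^2).
\]
\end{definition}

The last condition is equivalent to $\Lie_{V_\zeta}\bg=O_2(\rho^2)$ for all
$\zeta$. The action is not required to preserve $\omega$ or $J$ exactly.

\begin{proposition}[Symmetrization]\label{prop:sym}
Let $\rho$ be admissible and $\nu\ll\lambda:=\rho^2$, and suppose that
$\D S=O_2(\nu)$. Let $T'$ have a good action at a radius $\rho'$ with
$\rho'^2\le\nu$, or let $T'$ be trivial and act on $M$. Let $Z$ be a
$T'$-invariant vector field on the domain of this action, with
$\Lie_Z\bg=O_2(\nu)$, that converges on the root cores to a Hamiltonian
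Killing field $\eta$.

Then the closure $T$ of $T'\exp(\R\eta)$ has a good action at radius $\rho$
that extends the action of $T'$, and $(Z-\bar Z)/r=O_2(\lambda)$.
\end{proposition}

The proof occupies the rest of this section. We begin on a $\rho$-domain
and shrink it finitely many times, each time multiplying the boundary radius
by a bounded factor. Each of the resulting domains is denoted by $N$.

\subsection{An approximate action}

We use the rigidity of compact group actions \cite{GK}. Let $\phi^1,\phi^2$
be actions of a compact group with bounded weighted derivatives, and suppose
they are $o(1)$-close. Let $u(x)$ be the centre of mass of
$\theta\mapsto(\phi^1_\theta)^{-1}\phi^2_\theta(x)$ in a $\phi^1$-invariant
metric. Then $u$ is $o(1)$-close to the identity and
\begin{equation}\label{eq:rigid}
 u\circ\phi^2_\theta=\phi^1_\theta\circ u .
\end{equation}
The construction is local near an orbit. In particular, an action
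sufficiently close to the trivial action is trivial.

\begin{lemma}\label{lem:approx}
There is an action of $T$ on $N$ that extends the action of $T'$, converges
on the root cores to the action on $X$, and satisfies $V_\zeta/r=O(1)$,
$\bg-\bar\bg=o(1)$ and $(Z-V_\eta)/r=o(1)$.
\end{lemma}

\begin{proof}
\step{Step 1: Bounds.}
Let $\mathbb V:=\tf'\oplus\R$. It maps to $T$ with dense image, and it acts
infinitesimally on $N$ by the commuting fields $Z_v:=V_\zeta+cZ$,
$v=(\zeta,c)$. By \eqref{eq:pointwise}, $|\Lie_{Z_v}\bg|_k\le C_k\nu r^{-2}$.
On the necks in $N$ we therefore have $\sum e_i\le C\nu/\lambda\to0$, and
$\sum\delta_i\le C$ by Lemma~\ref{lem:neck}. Now descend the tree from the
root, integrating \eqref{eq:killing} along paths in the cores and using
\eqref{eq:chain} on the necks. This bounds $|Z_v/r|_1$. Differentiating
\eqref{eq:killing} gives $Z_v/r=O(1)$.

Consequently, every vertex of scale $\gg\rho$, and every cone arising as a
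limit in a neck of $N$, carries an action of $\mathbb V$ by holomorphic
Killing fields. These fields extend across the singular points by
\eqref{eq:killing}, and they vanish there.

\step{Step 2: All these actions factor through $T$.}
This is true on the root. Assume it for a vertex, and consider the neck at
one of its singular points. The tangent cone $C_\Gamma$ at that point carries
a linear action of $T$.

A linear action of $\mathbb V$ on a flat cone is determined, up to
isomorphism, by the holonomy representation and the endomorphisms
$\nabla Z_v$ at one regular point. Transport these data by parallel
translation along the part $Ra\le d\le b/R$ of the neck that lies in $N$. The
change in $\nabla Z_v$ is controlled by \eqref{eq:transport}, and the change
in the holonomy by the curvature flux. Both are at most
\[
 C\sum_i(\delta_i+e_i)\le CR^{-1/2}+o(1).
\]
Let $j\to\infty$ and then $R\to\infty$. It follows that every cone limit in
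this neck is equivariantly isomorphic to $C_\Gamma$. If the child $Y$ has
scale $\gg\rho$, the same is true of every blow-down of $Y$.

The isometry group of $Y$ is compact, since it preserves the compact set
where $|\Rm|$ is maximal. Let $G$ be the closure of $\mathbb V$ in
$T\times\operatorname{Isom}(Y)$. By \eqref{eq:chain} the Killing fields of
$G$ grow at most linearly, so a blow-down of $Y$ carries an action of $G$. By
the previous paragraph and density, this action factors through $G\to T$. The
kernel of $G\to T$ therefore acts on far annuli of $Y$ by maps close to the
identity. By \eqref{eq:rigid} it acts trivially there, and hence on $Y$. Thus
$G\cong T$, and the induction continues.

\step{Step 3: Patching.}
Let the cores grow slowly with $j$. Cover the rest of $N$ by annuli of a
fixed large modulus, so that only consecutive members of the cover meet, and
meet in a wide annulus. By Step~2 and compactness, each member carries an
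action of $T$, transplanted from its limit. This action preserves $\bg$ up to
$o(1)$, and its generators for $v\in\mathbb V$ are $o(1)$-close to $Z_v$.

On an overlap the two actions are $o(1)$-close on every bounded subset of
$\mathbb V$. They are uniformly Lipschitz in the group variable and
$\mathbb V$ is dense, so they are $o(1)$-close on all of $T$. Take the
conjugation $u$ in \eqref{eq:rigid}, cut it off inside the overlap, and use
it to modify one of the two actions. The local actions then agree and define
an action on $N$. Its restriction to $T'$ is $o(1)$-close to the given one. A
last use of \eqref{eq:rigid} makes them equal.
\end{proof}

\subsection{A gauge condition}

Fix the action $\phi$ of Lemma~\ref{lem:approx}. Let $\bg_0=(g_0,\omega_0)$
be the average of $\bg$, and put $V:=V_\eta$. In the rest of this section,
norms are taken with $g_0$, and $r$ is replaced by a smooth invariant
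comparable function. Set
\[
 \Pi:=\Av_{T'}-\Av_T .
\]
For every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{eq:fourier}
 \|\tau\|\le\delta\|\tau\|_1+C_\delta\|\Lie_V\tau\|
 \qquad\text{whenever }\tau=\Pi\tau .
\end{equation}
To see this, decompose $\tau=\sum\tau_q$ under $T$. Only nonzero weights $q$
that are trivial on $T'$ occur, and these satisfy $q(\eta)\ne0$. Since
$V_\zeta/r=O(1)$, we have $\sum|q|^2\|\tau_q\|^2\le C\|\tau\|_1^2$. This
controls the large weights, and $\Lie_V$ controls the finitely many others.

Let $\B$ be the formal adjoint of $Y\mapsto\Lie_Yg_0$. For a constant
$\Lambda$ put
\[
 PY:=\B\Lie_Yg_0-\Lambda r^{-2}\Lie_V^2Y,\qquad
 \langle PY,Y\rangle=\|\Lie_Yg_0\|^2+\Lambda\|\Lie_VY/r\|^2,
\]
where the second formula is for compactly supported $Y$. The operator $P$ is
strongly elliptic and commutes with $T$. Bochner's formula gives
$\|\nabla Y\|^2\le C(\|\Lie_Yg_0\|^2+\|Y/r\|^2)$. Combine this with
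\eqref{eq:fourier} for $Y/r$. Given $\delta>0$, we obtain for $\Lambda$ large
and all compactly supported $Y=\Pi Y$
\begin{equation}\label{eq:coercive}
 \|Y/r\|^2\le\delta\langle PY,Y\rangle,\qquad
 \|Y/r\|_1^2\le C\langle PY,Y\rangle .
\end{equation}

\begin{lemma}\label{lem:gauge}
For a large fixed $\Lambda$, there is a $T'$-equivariant embedding $u$ of a
smaller $\rho$-domain, $o(1)$-close to the identity, such that
\begin{equation}\label{eq:gauge}
 \B\,\Pi(u^*g)+\Lambda r^{-2}\Lie_V\Pi(u^*Z)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:coercive}, $P$ has a Dirichlet inverse $P^{-1}$ on the range of
$\Pi$. We first bound it in sup norms. Let $\hat d$ be the distance to a
given orbit in the metric $r^{-2}g_0$, and let $f:=-2\log r-\hat d$. Then $f$
is invariant and $r|df|\le C$. Hence, for $Y$ with zero boundary values,
\[
 \langle PY,e^{2f}Y\rangle\ge\langle P(e^fY),e^fY\rangle-C\|e^fY/r\|^2 .
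\]
Fix $\Lambda$ so that \eqref{eq:coercive} absorbs the last term. Then
$\|e^fY/r\|\le C\|e^frPY\|$. In the metric $r^{-2}g_0$, the domain consists
of boundedly many cores and cylinders, so it has linear volume growth and
$\int e^{2f}d\mu\le C$. Thus the rescaled $L^2$ norm of $Y/r$ near the orbit
is at most $C\sup r|PY|$. By interior Schauder estimates, $P^{-1}$ is
uniformly bounded from weighted $C^{k,\alpha}$ to weighted $C^{k+2,\alpha}$
on any smaller $\rho$-domain.

For $Y=\Pi Y$, take $u:=\exp^{g_0}Y$, which is $T'$-equivariant. Write the
left side of \eqref{eq:gauge} as $PY+\mathcal N(Y)$. Its linearization at
$Y=0$ differs from $P$ by $o(1)$, since $g-g_0=o(1)$ and $(Z-V)/r=o(1)$. For
the same reason $r\mathcal N(0)=o(1)$. All derivatives of $g$ and $Z$ are
bounded, so $\mathcal N$ has small Lipschitz constant on a small ball of
weighted $C^{k+2,\alpha}$. Let $\chi$ be an invariant cutoff that equals $1$
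outside the collar and vanishes near the boundary. The map
$F\mapsto-\chi\mathcal N(P^{-1}F)$ is a contraction, and its fixed point
gives a solution of \eqref{eq:gauge} where $\chi=1$. By uniqueness, the
solution is independent of $k$ for large $j$, and $Y/r=o(1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sym}}

We need one local elliptic estimate. Let $\bg,\bg'$ be K\"ahler structures on
a unit ball, with bounded derivatives and close to $\bg_0$, and let
$v=(v_g,v_\omega):=\bg'-\bg$. For $k\ge2$, on a smaller ball,
\begin{equation}\label{eq:elliptic}
 \|v\|_{H^{k+1}}\le C\bigl(\|\B v_g\|_{H^k}+\|\D S\|_{H^k}
 +\|\D'S'\|_{H^k}+\|v\|_{H^k}\bigr).
\end{equation}
It follows from four interior estimates. First, $\D$ has injective symbol,
and $\D(S'-S)-(\D'S'-\D S)$ is linear in $v$ and $\nabla v$. So the right
side of \eqref{eq:elliptic} bounds $S'-S$ in $H^k$. Second, the difference of
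the Ricci forms is closed, and its codifferential is a multiple of
$d^c(S'-S)$ up to terms linear in $v$ and $\nabla v$. This bounds
$\Ric'-\Ric$ in $H^k$. Third, the linearized Ricci operator together with
$\nabla\B$ has injective symbol, which bounds $v_g$ in $H^{k+1}$. Finally,
$\nabla v_\omega=(\nabla-\nabla')\omega'$ is controlled by $\nabla v_g$.

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
Replace $(\bg,Z)$ by $u^*(\bg,Z)$. This amounts to conjugating $\phi$ by $u$,
and it leaves the action of $T'$ unchanged. We keep $\bg_0$, $V$ and $P$ as
above. Put
\[
 w:=\Pi\bg,\qquad z:=\Pi Z=Z-\bar Z .
\]
Since the action of $T'$ is good, $\bg-\bar\bg=w+O_2(\lambda)$. Fix $k\ge2$
and let $Q:=\|w\|_{k+1}+\|z/r\|_{k+1}$. It suffices to prove $Q\le C\lambda$.
All tensors involved are $O(1)$, so the collar contributes $O(\lambda)$ to
each estimate.

Applying $\Pi$ to $\Lie_Z\bg=O_2(\lambda)$ removes the invariant term
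$\Lie_{\bar Z}\bar\bg$ and leaves
\[
 \Lie_{\bar Z}w+\Lie_z\bar\bg+\Pi\Lie_zw=O_2(\lambda).
\]
The tensors $(\bar Z-V)/r$, $\bar\bg-\bg_0$ and $w$ are $o(1)$. Therefore
\begin{equation}\label{eq:F}
 F:=\Lie_Vw+\Lie_z\bg_0\qquad\text{satisfies}\qquad
 \|F\|_k\le C\lambda+o(1)Q .
\end{equation}
The gauge condition reads $\B w_g=-\Lambda r^{-2}\Lie_Vz$. Since $\B$
commutes with $\Lie_V$, it gives
\[
 Pz=\B F_g .
\]
Apply \eqref{eq:coercive} to $\chi z$, and then sum interior estimates. This
yields $\|z/r\|_{k+1}\le C\lambda+o(1)Q$. Returning to \eqref{eq:F} and to
the gauge condition, we get
\[
 \|\Lie_Vw\|_k+\|r\B w_g\|_k\le C\lambda+o(1)Q .
\]

Next apply \eqref{eq:elliptic} to $\bg$ and $\phi_\theta^*\bg$ on balls of
radius $cr$. Their difference is $w-\phi_\theta^*w+O_2(\lambda)$, and
$\D S=O_2(\lambda)$. Sum over the balls, average over $\theta\in T$, and
interpolate. We obtain
\[
 \|w\|_{k+1}\le C\bigl(\lambda+\|r\B w_g\|_k+\|w\|\bigr).
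\]
By \eqref{eq:fourier}, the term $\|w\|$ can be replaced by $\|\Lie_Vw\|$.
Altogether $Q\le C\lambda+o(1)Q$, as required.
\end{proof}

\section{The invariants of a good action}\label{sec:futaki}

For $\zeta\in\tf$, let $h_\zeta$ be its Hamiltonian on $X$ with mean zero.
Angle brackets denote $L^2$ inner products, on $M$ or on $X$.

\begin{proposition}\label{prop:futaki}
Let $T$ have a good action on $N$ at radius $\rho$, and put
$\lambda:=\rho^2$. There are uniformly bounded smooth functions $H_\zeta$ on
$M$, linear in $\zeta$, that converge to $h_\zeta$ on the root cores. The form
$dH_\zeta$ is supported in $N$, satisfies $dH_\zeta/r=O(1)$, and equals
$-\iota_{V_\zeta}\bar\omega$ outside the collar. Moreover,
\begin{equation}\label{eq:invariants}
 \begin{gathered}
 \langle H_\zeta,1\rangle=O(\lambda^2),\qquad
 \langle H_\zeta,H_{\zeta'}\rangle
   =\langle h_\zeta,h_{\zeta'}\rangle+O(\lambda^2),\\
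 \langle H_\zeta,S-\bar S\rangle
   =\langle h_\zeta,S_h-\bar S\rangle+O(\lambda^2).
 \end{gathered}
\end{equation}
If the action extends a good action of $T'$ at a radius $\rho'\ll\rho$, with
functions $H'_\beta$ for $\beta\in\tf'$, then also
\begin{equation}\label{eq:compatible}
 \langle H'_\beta,H_\zeta\rangle=\langle h_\beta,h_\zeta\rangle+O(\lambda^2).
\end{equation}
\end{proposition}

\begin{proof}
\step{Step 1: Cutting off the K\"ahler form.}
For $p\in\Sing X$, let $U_p\subset M$ be the region enclosed by an invariant
cross-section at a small fixed distance from $p$. Cross-sections of necks are
rational homology spheres. By Mayer--Vietoris, $H_2(U_p;\R)$ is therefore
spanned by cycles in cores. Proposition~\ref{prop:input}(iv) gives
$\omega=d\vartheta$ on $U_p$ for large $j$. The annuli forming the collar have
no real $H^1$ or $H^2$, so we may arrange $\vartheta/r=O(1)$ on them.

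Let $\chi$ be an invariant cutoff, compactly supported in $N$ and equal to
$1$ outside the collar. Define $\omega^\circ:=d(\chi\vartheta)$ on each $U_p$,
and $\omega^\circ:=\omega$ elsewhere. Let $\alpha$ be its average. Then
$\omega^\circ-\alpha=O_2(\lambda)$.

To a pair $(g,\omega)$ near a K\"ahler structure, polar decomposition
assigns an $\omega$-compatible almost complex structure $I$. Let $\nabla$ be
the Levi-Civita connection of $\omega(\cdot,I\cdot)$. Denote by $\Rf(g,\omega)$
the curvature form that the unitary connection $\nabla-\frac12I\nabla I$
induces on the anticanonical bundle. For K\"ahler pairs this is the Ricci
form. Put $\Rf_0:=\Rf(\bar\bg)$.

Fix $\zeta$ and write $V=V_\zeta$. The lift of $V$ to the anticanonical bundle
has a moment $\sigma$ with $d\sigma=-\iota_V\Rf_0$. This moment is a fixed
multiple of $\operatorname{tr}(I\nabla V)$. So, for a universal constant
$c_0$,
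\begin{equation}\label{eq:moment}
 \sigma\,\bar\omega^2=c_0\,d(V^\flat)\wedge\bar\omega .
\end{equation}

\step{Step 2: Exact identities.}
Consider pairs $(\alpha,H)$, with $\alpha$ an invariant closed two-form and
$dH=-\iota_V\alpha$. The integrals
\begin{equation}\label{eq:equivariant}
 \int H\alpha^2,\qquad \int H^2\alpha^2,\qquad
 \int\bigl(H\Rf_0\wedge\alpha+\tfrac12\sigma\alpha^2\bigr)
\end{equation}
are integrals of equivariantly closed forms. By Stokes' theorem they are
unchanged by the move
\[
 (\alpha,H)\longmapsto(\alpha+d\gamma,\ H+\gamma(V)),
\]
where $\gamma$ is an invariant one-form of compact support. When $\alpha$ has
compact support, the third integral is also unchanged by
$(\Rf_0,\sigma)\mapsto(\Rf_0+d\gamma,\sigma+\gamma(V))$, for any invariant
$\gamma$.

On $U_p$ we have $\alpha=d(\chi\bar\vartheta)$. One move therefore makes
$\alpha$ compactly supported in a fixed root core. By \eqref{eq:rigid}, we
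identify this core equivariantly with a domain $X'\subset X$. A move on $X$
makes $\omega_h$ compactly supported in $X'$ as well. The two resulting forms
have the same periods, by Proposition~\ref{prop:input}(iv). Since
$H^1(\partial X';\R)=0$, they differ by $d\gamma$ with $\gamma$ compactly
supported, and we may average $\gamma$. Finally, the two invariant almost
complex structures on $X'$ are close. Their anticanonical bundles are thus
equivariantly isomorphic, and their connections differ by an invariant
one-form.

Following these moves backwards from $(\omega_h,h_\zeta)$, we obtain an
invariant function $H=H_\zeta$ on $M$ with $dH=-\iota_V\alpha$, for which the
integrals \eqref{eq:equivariant} have the same values as on $X$. Using
\eqref{eq:moment} on $X$, these values are
\[
 0,\qquad 2\|h_\zeta\|^2,\qquad \langle h_\zeta,S_h\rangle .
\]
The stated bounds and the convergence of $H$ follow from the formula for
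$dH$ and the normalization $\int H\alpha^2=0$.

\step{Step 3: The linear errors vanish.}
Let $f$ be a bounded function that is invariant on $N$. The form
$\omega^\circ-\alpha$ has average zero, and
$\mu\{r\le C\rho\}=O(\lambda^2)$. Hence
\[
 \int f\omega^2=\int f(\omega^\circ)^2+O(\lambda^2)
 =\int f\alpha^2+\int f(\omega^\circ-\alpha)^2+O(\lambda^2)
 =\int f\alpha^2+O(\lambda^2).
\]
With polarization, this proves the first two formulas in
\eqref{eq:invariants}.

For the third, write $\Rf$ for the Ricci form, so that
$S\,d\mu=\Rf\wedge\omega$. We have
$\omega-\omega^\circ=d((1-\chi)\vartheta)$, and $dH\wedge(1-\chi)\vartheta$
is supported in the collar. There $|dH||\Rf||\vartheta|\le C$, so Stokes'
theorem gives
\[
 \langle H,S\rangle=\int H\Rf\wedge\omega^\circ+O(\lambda^2).
\]
Let $w:=\bg-\bar\bg$. Transgression along the segment from $\bar\bg$ to $\bg$
gives $\Rf=\Rf_0+d\gamma$ on $N$, where $\gamma$ is a natural smooth function
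of the one-jets of $\bar\bg$ and $w$. Write $\gamma=\gamma_1+\gamma_2$, where
$\gamma_1$ is the part linear in $w$. Then $\gamma_1$ has average zero, and
$r|\gamma_i|\le C|w|_1^i$. Terms of average zero integrate to zero against
invariant forms, so
\[
 \int H\Rf\wedge\omega^\circ=\int H\Rf_0\wedge\alpha
 -\int dH\wedge\bigl(\gamma_1\wedge(\omega^\circ-\alpha)
 +\gamma_2\wedge\omega^\circ\bigr).
\]
The last integral is $O(\lambda^2)$ because $|dH|\le Cr$. Furthermore
$\sigma=O(1)$, and \eqref{eq:moment} gives
\[
 \int\sigma\alpha^2=\int\chi\sigma\bar\omega^2+O(\lambda^2)
 =-c_0\int d\chi\wedge V^\flat\wedge\bar\omega+O(\lambda^2)=O(\lambda^2).
\]
Together with Step~2, this completes the proof of \eqref{eq:invariants}.

\step{Step 4: Compatibility.}
Let $f:=H'_\beta-H_\beta$, and let $N_1\subset N$ be a connected invariant
$\rho$-domain on which $\chi=1$. On $N_1$,
\[
 df=-\iota_{V_\beta}(\Av_{T'}\omega-\Av_T\omega).
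\]
This form has $T$-average zero, so $\bar f$ is a bounded constant $c$. Also
$\|f-c\|_{L^2(N_1)}\le C\|r\,df\|_{L^2(N_1)}\le C\lambda$. Thus
\[
 \int_M(f-c)H_\zeta\,\omega^2
 =\int_{N_1}(f-c)H_\zeta(\omega^2-\bar\omega^2)+O(\lambda^2)=O(\lambda^2).
\]
Now \eqref{eq:compatible} follows from \eqref{eq:invariants}.
\end{proof}

\section{The {\L}ojasiewicz inequality}\label{sec:loj}

If $\E$ vanishes at a finite time, then $\tilde g(t)$ is constant and
extremal from that time on, and both theorems are immediate. From now on we
assume $\E>0$.

Consider times $\tau_j\to\infty$ with their tree. Let
$\beta:=J_X\nabla S_h$, so that $h_\beta=S_h-\bar S$ and
$\|h_\beta\|^2=\Ca_\infty$. Let $T_0$ be the torus it generates, and put
$m:=\E(\tau_j)^{1/2}$.

\begin{lemma}[Removing the extremal part]\label{lem:first}
Suppose that $\D S=O_2(\nu)$, and that $\rho$ is admissible with
$\nu\ll\lambda:=\rho^2$. Then $T_0$ has a good action at radius $\rho$, and
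$u:=S-\bar S-H_\beta$ satisfies
\begin{equation}\label{eq:pythagoras}
 \|u\|^2=m^2+O(\lambda^2).
\end{equation}
Suppose in addition that $\lambda\ll m$. Then $u/m$ is bounded in $L^4$ and
converges on the root cores to a $T_0$-invariant function $\xi$ with
\[
 \|\xi\|=1,\qquad \langle\xi,1\rangle=0,\qquad \D_h\xi=0,\qquad
 \langle\xi,h_\zeta\rangle=0\quad(\zeta\in\tf_0).
\]
The invariant field $Z:=(\overline{K_S}-V_\beta)/m$ satisfies
$\Lie_Z\bg=O_2(\lambda/m)$ and converges smoothly on the root cores to
$K_\xi$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:sym} to $K_S$, with $T'$ trivial. It gives the
action and the bound $(K_S-\overline{K_S})/r=O_2(\lambda)$. This implies the
estimate for $\Lie_Z\bg$. By \eqref{eq:invariants},
\[
 \|u\|^2=\Ca(\tau_j)-2\langle S-\bar S,H_\beta\rangle+\|H_\beta\|^2
 =\Ca(\tau_j)-\Ca_\infty+O(\lambda^2).
\]

Now let $\lambda\ll m$. The field $Z^\circ:=(K_S-\chi V_\beta)/m$ is defined
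on all of $M$, and
\[
 \|\Lie_{Z^\circ}g\|+\|\iota_{Z^\circ}\omega+du/m\|\le C\lambda/m\to0 .
\]
Since $\|u/m\|\to1$, the field $Z^\circ$ is bounded in $H^{-1}(B)$. By
Lemma~\ref{lem:korn} it is bounded in $L^2$. Hence $u/m$ is bounded in
$W^{1,2}$, and in $L^4$ by \eqref{eq:sob}. By \eqref{eq:cover}, its $L^2$
mass on $\{r\le s\}$ is at most $Cs^2$. It therefore converges, with no loss
of $L^2$ mass, to a function $\xi$ of norm one.

On the root cores $Z-Z^\circ\to0$ in $L^2$, and interior estimates for the
Killing operator give smooth convergence $Z\to K_\xi$. The limit is a
$T_0$-invariant holomorphic Killing field, and it extends across $\Sing X$.
The orthogonality relations follow from \eqref{eq:invariants}, which gives
$\langle u,1\rangle=O(\lambda^2)$ and $\langle u,H_\zeta\rangle=O(\lambda^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(I)}]
Suppose that $\Delta(t_j)\ll\E(t_j+1)^{3/2}$ for some $t_j\to\infty$. Choose
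good times $\tau_j\in[t_j,t_j+1]$ by Lemma~\ref{lem:smooth}. At these times
$\D S=O_2(\nu)$ with $\nu\ll m^{3/2}$. Choose admissible radii
$\rho_1,\rho_2$ whose squares satisfy
\[
 \nu\ll\lambda_1\ll m^{3/2},\qquad \lambda_1/m\ll\lambda_2\ll m^{1/2}.
\]
Lemma~\ref{lem:first} at radius $\rho_1$ gives an action of $T_0$, a function
$u=S-\bar S-H'_\beta$, a limit $\xi$, and a field $Z\to\eta:=K_\xi$.

Apply Proposition~\ref{prop:sym} to $T_0$ and $Z$ at radius $\rho_2$, with
$\lambda_1/m$ in place of $\nu$. We obtain a good action of a torus
containing $T_0$ and $\exp(\R\eta)$. Its function $H_\eta$ is bounded and
converges to $h_\eta=\xi$. Consequently
\[
 \langle u,H_\eta\rangle=(1+o(1))\,m .
\]
On the other hand, \eqref{eq:invariants} and \eqref{eq:compatible} give
\[
 \langle u,H_\eta\rangle
 =\langle S_h-\bar S,h_\eta\rangle-\langle h_\beta,h_\eta\rangle
  +O(\lambda_2^2)=O(\lambda_2^2)=o(m).
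\]
This is a contradiction.
\end{proof}

\section{Convergence in symplectic coordinates}\label{sec:conv}

\begin{lemma}[Finite length]\label{lem:length}
For large $t$ we have $\E(t)\le Ct^{-2}$ and
$\int_t^\infty n_k\le C_k\eps(t)^2$.
\end{lemma}

\begin{proof}
Let $a:=\E(t-1)\le1$ and $b:=\E(t+1)$. By \eqref{eq:loj},
$b^{3/2}\le C(a-b)$. Treating the cases $b\ge a/2$ and $b<a/2$ separately, we
find
\[
 b^{-1/2}-a^{-1/2}\ge c,\qquad (a-b)^{1/2}\le C(a^{1/4}-b^{1/4}).
\]
Summing the first inequality gives the decay of $\E$. Lemma~\ref{lem:smooth}
and the second inequality give
$\int_t^\infty n_k\le C_k\sum_{i\ge0}\Delta(t+i)^{1/2}\le C_k\E(t-1)^{1/4}$.
\end{proof}

From now on we use symplectic coordinates, and $r(x,t)$ is the curvature scale
of $\tilde g(t)$. The velocity $\partial_t\tilde g$ is minus the
$J$-anti-invariant part of the Hessian of $S$. Hence
\begin{equation}\label{eq:velocity}
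 \|\partial_t\tilde g\|_k\le C_kn_k,\qquad
 |\partial_t\tilde g|_k\le C_kr^{-2}n_{k+3}.
\end{equation}
To integrate these bounds, we need to know that the curvature scale at a fixed
point does not collapse.

\begin{lemma}[Persistence of the curvature scale]\label{lem:persist}
There is a constant $A$ with the following property. Let $t_1,t_2\ge A$, in
either order, and let $s^2\ge|\int_{t_1}^{t_2}n_6|$. If $r(x,t_1)\ge As$, then
$r(x,t_2)\ge r(x,t_1)/A$.
\end{lemma}

\begin{proof}
Otherwise there are sequences with $t_1,t_2\to\infty$, $s\ll r(x,t_1)$ and
$r(x,t_2)\ll r(x,t_1)$. Take the tree at the times $t_1$ and an admissible
$\rho$ with $s\ll\rho\ll r(x,t_1)$. A closed $\rho$-domain $N$ contains $x$.
Moving from $t_1$ towards $t_2$, let $t_3$ be the first time at which
\begin{equation}\label{eq:first}
 r(y,t_3)=r(y,t_1)/5\qquad\text{for some }y\in N .
\end{equation}
By \eqref{eq:velocity}, $|\tilde g(t_3)-\tilde g(t_1)|_3\le Cs^2/\rho^2\to0$
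on $N$.

If the $\tilde g(t_1)$-ball about $y$ of radius $r(y,t_1)/2$ lies in $N$, this
closeness gives $r(y,t_3)\ge r(y,t_1)/3$, contradicting \eqref{eq:first}.

Otherwise $y$ is within distance $C\rho$ of $\partial N$. Rescale by
$\rho^{-1}$ at $y$. At time $t_1$, the domain $N$ converges to the exterior of
a ball in a cone $C_\Gamma$ with $\Gamma\ne1$, and $y$ converges to a point
$z\ne0$. The vertex carries a bubble, so $r(y,t_1)\le(1+o(1))|z|\rho$. At time
$t_3$, the limit is a scalar-flat K\"ahler ALE orbifold containing an
isometric image of that exterior. Scalar-flat K\"ahler metrics are real
analytic, so this limit is flat, say $C_{\Gamma'}$.

The isometric map of the exterior lifts to a Euclidean motion that conjugates
$\Gamma$ into $\Gamma'$. The image of the origin is fixed by a nontrivial
subgroup of $\Gamma'$, so it is the origin. Thus at time $t_3$ the point $y$
again converges to a point at distance $|z|$ from the vertex. Smooth
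convergence away from the vertex gives $r(y,t_3)\ge(1-o(1))|z|\rho$. This also
contradicts \eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(III)} and \textup{(IV)}]
Fix a large $t$ and write $\eps=\eps(t)$. By Lemmas~\ref{lem:length} and
\ref{lem:persist}, after enlarging $A$, all $t_1,t_2\ge t$ satisfy
\begin{equation}\label{eq:persist}
 r(x,t_1)\ge A\eps\quad\Longrightarrow\quad r(x,t_2)\ge r(x,t_1)/A .
\end{equation}
Integrating \eqref{eq:velocity}, together with the variation of the
connection, we obtain
\begin{equation}\label{eq:cauchy}
 |\tilde g(t_2)-\tilde g(t_1)|_k\le C_k\eps^2r^{-2},\qquad
 \|\tilde g(t_2)-\tilde g(t_1)\|_k\le C_k\eps^2
 \qquad\text{on }\{r(\cdot,t_1)\ge A\eps\}.
\end{equation}

\step{Distances.}
Let $\gamma$ be a minimizing geodesic of $\tilde g(t_1)$. By \eqref{eq:cover},
its length inside $\{r\le s\}$ is at most $Cs$ for every $s$. Summing over
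dyadic scales, \eqref{eq:cauchy} shows that the length of the part of $\gamma$
in $\{r(\cdot,t_1)\ge A\eps\}$ changes by at most $C\eps$. By
\eqref{eq:persist} with the times exchanged, the rest of $\gamma$ lies in
$\{r(\cdot,t_2)\le A^2\eps\}$. This set is covered by boundedly many
$\tilde g(t_2)$-balls of radius $C\eps$. Shortcut $\gamma$ between its first
entry into and its last exit from each of them. This gives
$d_{\tilde g(t_2)}\le d_{\tilde g(t_1)}+C\eps$, and the reverse inequality
follows by symmetry.

The distances therefore converge uniformly to a continuous pseudodistance,
with error at most $C\eps(t)$. Let $\pi:M\to X$ be the metric quotient. By
Proposition~\ref{prop:input}(ii), $X$ is a compact extremal orbifold.

\step{The regular part.}
Convergence is smooth near regular points, and every singular point carries a
bubble. Hence both $\liminf r(x,t')$ and $\limsup r(x,t')$, as $t'\to\infty$,
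are comparable to $\varrho(x)$. By \eqref{eq:persist}, there is $A'$ such that
\begin{equation}\label{eq:compare}
 r(\cdot,t')\text{ is comparable to }\varrho\text{ on }
 \{\varrho\ge A'\eps(t)\}\text{ for all }t'\ge t .
\end{equation}
Now \eqref{eq:cauchy} shows that $\tilde g(t)$ converges smoothly on
$\{\varrho>0\}$, with the estimate in (III). The same holds for $\tilde J(t)$,
which is determined by $\tilde g(t)$ and $\omega(0)$. Near a point with
$\varrho>0$, small balls stay in a region of smooth convergence. So $\pi$ is
injective there, no other point has the same image, and $\pi$ is a local
isometry for the limit metric. The limit of $\tilde J(t)$ agrees with the
complex structure from Proposition~\ref{prop:input}(ii), because both are
smooth limits of $J$ in charts compatible with the same metric limit. This
proves (III).

Finally, if $\min_Mr(\cdot,t)\ge A\eps(t)$, then \eqref{eq:persist} bounds $r$
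from below at all later times, and $X$ is smooth. For singular $X$ we thus
have $\sup_M|\Rm|\ge(\min_Mr)^{-2}\ge(A\eps(t))^{-2}$. This is (IV).
\end{proof}

\section{The two rates}\label{sec:rates}

We can now use $(X,h)$, with the comparison map $\pi^{-1}$, as the root for
every sequence of times. Call $t$ \emph{$\delta$-slow} if
$\Delta(t)\le\delta\,\E(t+1)$. If there are no large $\delta$-slow times for
some $\delta>0$, then $\E$ decays exponentially.

\begin{proof}[Proof of Theorem~\ref{thm:which}\textup{(i)}]
If $\E$ does not decay exponentially, there are $\delta_j$-slow times
$t_j\to\infty$ with $\delta_j\to0$. At good times $\tau_j\in[t_j,t_j+1]$ we
have $\D S=O_2(\nu)$ with $\nu\ll m$. Lemma~\ref{lem:first} produces a nonzero
Hamiltonian Killing field that commutes with $T_0$ and is orthogonal to
$\tf_0$. So $T_0$ is not maximal. The last assertion holds because a torus of
Hamiltonian isometries of $X$ has dimension at most two.
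\end{proof}

\begin{proposition}[Slow decay persists]\label{prop:slow}
There is $\delta>0$ such that every $\delta$-slow time $t\ge1/\delta$
satisfies
\[
 \E\bigl(t+\delta\E(t)^{-1/2}\bigr)\ge\delta\,\E(t).
\]
\end{proposition}

\begin{proof}
Suppose this fails for $\delta_j\to0$ at times $t_j$. Put
$t_j^*:=t_j+\delta_j\E(t_j)^{-1/2}$, and choose good times
$\tau\in[t_j,t_j+1]$ and $\tau'\in[t_j^*+1,t_j^*+2]$. Let
$m^2:=\E(\tau)=(1+o(1))\E(t_j-1)$. Primes refer to the time $\tau'$. Then
$\E(\tau')\ll m^2$, and at both times $\D S=O_2(\nu)$ with $\nu\ll m$. By
Lemma~\ref{lem:smooth} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:short}
 \int_\tau^{\tau'}n_k\le C_k\sigma,\qquad
 \sigma:=(\tau'-\tau+2)^{1/2}m\ll m^{1/2}.
\end{equation}

Choose $\rho_1$, admissible for both sequences, with
$\nu\ll\lambda_1:=\rho_1^2\ll m$. Lemma~\ref{lem:first} gives good actions
$\phi,\phi'$ of $T_0$ at the two times. Let $V,V'$ be their generators for
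$\beta$, and let $H,H'$ be the corresponding functions. Then
\begin{equation}\label{eq:twotimes}
 (S-\bar S-H)/m\to\xi,\qquad \|S'-\bar S-H'\|=o(m).
\end{equation}
As in the preceding proof, $T_0$ is not maximal. So it is trivial or a circle.

\step{Step 1: A test function.}
At each $p\in\Sing X$ the function $\xi$ has a critical point, since
$\Gamma$ fixes no vector. Cut off $\xi-\xi(p)$ so that $\xi$ becomes constant
on $B(p,A''\eps(\tau))$, for a large fixed $A''$. Pull the result back by
$\pi$, average it under $\phi$, and subtract its mean. This gives a bounded
smooth function $f$ on $M$, with $df/r=O(1)$, that converges to $\xi$. We
claim that
\begin{equation}\label{eq:test}
 \|\D_{t}f\|\le C\eps(\tau)^2\le Cm^{1/2}\qquad\text{for all }t\ge\tau .
\end{equation}
Before averaging, the bound holds for the metric $h$, since the cutoff is made
on annuli of radius comparable to $\eps(\tau)$. It passes to $\tilde g(\tau)$
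by \eqref{eq:cauchy} and \eqref{eq:compare}. Averaging changes the bound only
by a constant factor and a term $O(\lambda_1)$. Using \eqref{eq:cauchy} once
more, we obtain it at all later times.

In symplectic coordinates $d\mu$ is fixed and $\partial_tS=-\D^*\D S$. By
\eqref{eq:short} and \eqref{eq:test},
$|\langle S'-S,f\rangle|\le C\sigma m^{1/2}=o(m)$. Together with
\eqref{eq:twotimes}, this gives
\begin{equation}\label{eq:shift}
 \langle H'-H,f\rangle=(1+o(1))\,m .
\end{equation}
If $T_0$ is trivial, then $H=H'=0$ and this is already a contradiction.

\step{Step 2: Comparing the two circle actions.}
Choose $\rho$, admissible for the times $\tau$, with
$\sigma\ll\lambda:=\rho^2\ll m^{1/2}$. Let $N$ be a $\phi$-invariant
$\rho$-domain. By Lemma~\ref{lem:persist} and \eqref{eq:velocity}, the
curvature scales at $\tau$ and $\tau'$ are comparable on $N$, and the metrics
differ by $O_2(\sigma)$. So $Y:=V'-V$ satisfies $Y/r=O(1)$ and
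$\Lie_Yg=O_2(\lambda)$.

On the ball $B$ we have $S'-S=O(\sigma)$. Hence $H'-H=O(\sigma)$ in $L^2(B)$
by \eqref{eq:twotimes}, and $\|Y\|_{H^{-1}(B)}=O(\sigma)$. Lemma~\ref{lem:korn}
for $\chi Y$ and interior estimates give $Y/r=O_2(\lambda)$.

The fields $V$ and $V'$ have the same period $L$. For $x\in N$, the curve
$x(s):=\phi_{-s}\phi'_s(x)$, $0\le s\le L$, is therefore closed, and it solves
$\dot x=\phi_s^*Y$. Let $a(x)$ be the supremum of $|Y/r|_1$ within distance
$cr$ of the orbit of $x$. If $a(x)$ is small, the curve stays within distance
$Cra(x)$ of $x$. Integrating $\dot x$ in normal coordinates then gives
\[
 |\bar Y(x)|\le Cra(x)^2,
\]
where the bar is the $\phi$-average. If $a(x)$ is not small, this bound is
trivial. By local Sobolev embedding, $\|\bar Y\|_{L^1(N)}\le C\lambda^2$.

\step{Step 3: Conclusion.}
Let $F:=H'-H$. The averages of $\omega(0)$ under the two actions both differ
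from $\omega(0)$ by $O_2(\lambda_1)$. Thus
$dF=-\iota_Y\bar\omega+O_2(\lambda_1)$ on $N$, and
\[
 \|d\bar F\|_{L^1(N)}\le C(\lambda^2+\lambda_1)=o(m).
\]
The domain $N$ satisfies a uniform $L^1$ Poincar\'e inequality. This follows
by chaining the inequalities on the cores and the dyadic annuli, whose volumes
decrease geometrically away from the root. So
$\|\bar F-c\|_{L^1(N)}=o(m)$ for a bounded constant $c$. The function $f$ is
invariant, bounded and of mean zero. Hence
\[
 \langle F,f\rangle=\tfrac12\int_N(\bar F-c)f\,\bar\omega^2
 +O(\lambda_1)+O(\rho^4)=o(m).
\]
This contradicts \eqref{eq:shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(II)}]
The upper bound is in Lemma~\ref{lem:length}. Suppose that $\E$ does not decay
exponentially, and take $\delta$ from Proposition~\ref{prop:slow}. There are
arbitrarily large $\delta$-slow times. Let $t_i$ be one of them, and put
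$L_i:=\delta\E(t_i)^{-1/2}$. Then $\E\ge\delta\E(t_i)$ on $[t_i,t_i+L_i]$.

The interval $[t_i+L_i/2,t_i+L_i]$ contains a $\delta$-slow time $t_{i+1}$.
Otherwise $\E$ would decrease on it by the factor $(1+\delta)^{2-L_i/4}$, which
is less than $\delta$ when $t_i$ is large. Iterating, we obtain
$t_i\to\infty$. For $t\in[t_{i+1},t_{i+2}]$ we have $L_i\le2t$, so
\[
 \E(t)\ge\delta^2\E(t_i)=\delta^4L_i^{-2}\ge\tfrac14\delta^4t^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:which}\textup{(ii)}]
By Theorem~\ref{thm:main}(II), it suffices to exclude exponential decay. The
potentials $\varphi(t)$, normalized by $\dot\varphi=S-\bar S$, have speed
$\Ca(t)^{1/2}$ in the Mabuchi distance $d_2$. If $\Ca$ decays exponentially,
they converge in the $d_2$-completion. For every smooth K\"ahler potential
$\psi$, the K-energy $\mathcal M$ satisfies \cite{BB}
\[
 \mathcal M(\varphi(t))\le\mathcal M(\psi)+d_2(\varphi(t),\psi)\,\Ca(t)^{1/2}.
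\]
The extended K-energy is lower semicontinuous and has the same infimum as on
smooth potentials \cite{BDL}. So the limit is a finite-energy minimizer. By
Chen--Cheng \cite{CC}, such a minimizer is a smooth cscK metric, contrary to
the hypothesis.
\end{proof}

\begin{remark}[Optimality]\label{rem:example}
Let $\Sigma$ be a curve of genus at least two, and let $E$ be a nonsplit
extension of $\mathcal O_\Sigma$ by itself. Scaling the extension class to zero
degenerates $M=\mathbb P(E)$ to $\Sigma\times\mathbb P^1$. Since $h^{2,0}=0$,
Moser's argument realizes $M$ by complex structures that are compatible with a
product cscK form and arbitrarily close to the product structure. By Chen--Sun
\cite[Section~5]{CS}, the Calabi flow from such a structure converges smoothly
to a cscK structure in symplectic coordinates. It therefore satisfies
\eqref{eq:sob}, and $\Ca_\infty=0$. But $\operatorname{Aut}^0(M)$ is the
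additive group $\C$, which is not reductive, so $M$ has no cscK metric. By
Theorem~\ref{thm:which}(ii), $\Ca(t)$ is comparable to $t^{-2}$. In particular,
the exponent $3/2$ in \eqref{eq:loj} cannot be lowered.
\end{remark}

\end{document}
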